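# A short proof of the strong Navier–Stokes–Fourier limit of the Boltzmann equation in a bounded domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Masmoudi proved that fluctuations of renormalized solutions of the Boltzmann equation converge strongly in the Navier–Stokes–Fourier limit when the accommodation coefficient is $\alpha_\varepsilon=c\sqrt\varepsilon$. Their proof constructs coupled viscous and Knudsen boundary layers. We give a direct proof from the entropy inequality, with no boundary layers, velocity averaging lemma or compensated compactness. It works whenever $\alpha_\varepsilon/\varepsilon\to\infty$. We also correct the limit system, which must contain the mean temperature. The first Chapman–Enskog correction is obtained for the renormalized fluctuation. Its unrenormalized form is not proved here, and we show it to be equivalent to a compactness hypothesis of Bardos, Golse and Levermore.

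## 1. Introduction

**Known results.** Bardos, Golse and Levermore [BGL] began the derivation of the incompressible Navier–Stokes–Fourier system from DiPerna–Lions solutions [DL]. Weak convergence was proved by Golse and Saint-Raymond in $\mathbb R^3$ [GS2, GS3], and by Levermore and Masmoudi on the torus for kernels including soft potentials [LM]. Maxwell's boundary condition was treated by Masmoudi and Saint-Raymond [MS] and by Saint-Raymond [SR], again with weak convergence.

Jiang and Masmoudi [JM, Theorem 3.1] obtained strong convergence for ill-prepared data when $\alpha_\varepsilon=c\sqrt\varepsilon$. Following Desjardins, Grenier, Lions and Masmoudi [DGLM], they show that the wall damps acoustic waves by constructing approximate eigenfunctions. This requires kinetic half-space problems, a two-layer expansion, and a hierarchy of orthogonality conditions. They import the nonlinear estimates from [LM] and [MS]. I know of no other proof for renormalized solutions. Guo, Jung and Zhou [GJZ] treat all accommodation coefficients, but for strong solutions.

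**What is new.**

1. A one-page argument (Section 5) replaces the boundary layers. We multiply the moment equations by the conjugate of an acoustic amplitude of the solution itself, and integrate in time. The limit is a standing sound wave whose velocity and temperature vanish at the wall, so it is zero. One of its coefficients is the limit of the squared $L^2$ norm of the amplitude.
2. The nonlinear estimates also have short proofs, given in full. From the theory of hydrodynamic limits we quote only the Fredholm property of the linearized collision operator.
3. The result covers the whole range $\alpha_\varepsilon/\varepsilon\to\infty$, including diffuse reflection. The fifth kernel assumption of [JM] is not needed.

**Borrowed ideas.** The square-root variables, the truncations and the use of dispersion for uniform integrability come from [GS1, GS2, GS3]. The $L^p$ treatment of the collision operator follows [LM], and the use of the wall entropy follows [MS]. The fact that a Neumann eigenfunction cannot vanish on the whole boundary is also used in [JM], to determine the sign of their damping rate.

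## 2. Setting and theorem

Let $\Omega\subset\mathbb R^D$, $D\ge2$, be a bounded connected $C^2$ domain of volume 1, with outer normal $n$. Put
$$M=(2\pi)^{-D/2}e^{-|v|^2/2},\quad \sigma=1+|v|^2,\quad \langle\phi\rangle=\int\phi M\,dv,\quad \langle\phi\rangle_+=\sqrt{2\pi}\,\langle\phi\,(v\cdot n)_+\rangle .$$
A weight $w(v)\ge0$ is *subquadratic* if it is locally bounded and $w/\sigma\to0$ at infinity.

**Collisions.** The kernel $b(\omega,v_1-v)$ is positive, locally integrable, and depends only on $|v_1-v|$ and $|\omega\cdot(v_1-v)|$. We write $\phi_1,\phi',\phi_1'$ for the values of $\phi(v)$ at $v_1$ and at the post-collisional velocities. Set
$$[\phi]=\phi'+\phi_1'-\phi-\phi_1,\qquad I\Xi=\iint\Xi\,b\,d\omega\,M_1dv_1,\qquad a=I1,\qquad \mathcal L\phi=-I[\phi].$$
The measure $d\mu=b\,d\omega\,M_1dv_1\,Mdv$ is normalized to mass 1, and $\langle\!\langle\cdot\rangle\!\rangle$ denotes its integral. It is invariant under exchanging the two particles and under exchanging primed and unprimed velocities. Each of the four velocities has law $aM\,dv$. Let $\|\cdot\|_p$ be the norm of $L^p(aM\,dv)$.

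We make the first four assumptions of [JM]:

* **(K1)** $a$ is subquadratic, and $a\ge c\sigma^{-k}$ for some $c,k>0$.
* **(K2)** For some $s\in(1,\infty]$, $\ \sup_v\big\|\bar b(\cdot-v)/(a(\cdot)a(v))\big\|_s<\infty$, where $\bar b=\int b\,d\omega$.
* **(K3)** The map $\phi\mapsto a^{-1}I(\phi'+\phi_1')$ is compact on $L^2(aM\,dv)$.

Let $P$ be the $L^2(M\,dv)$-orthogonal projection onto $\mathcal N=\operatorname{span}\{1,v,|v|^2\}$, and let $P^\perp=1-P$. We quote the following linear fact [LM].

**(F)** *For $1<p<\infty$, $\mathcal L$ has kernel $\mathcal N$ in $L^p(aM\,dv)$. It is an isomorphism from $L^p(aM\,dv)\cap\ker P$ onto $L^p(a^{1-p}M\,dv)\cap\ker P$.*

Define
$$A=v\otimes v-\tfrac{|v|^2}D\mathrm{Id},\qquad B=\tfrac{|v|^2-D-2}2\,v,\qquad \mathsf C=\tfrac{|v|^4}4-\tfrac{D+2}2|v|^2+\tfrac{D(D+2)}4,$$
$$\hat A=\mathcal L^{-1}A,\quad \hat B=\mathcal L^{-1}B,\quad \nu=\frac{\langle A:\hat A\rangle}{(D-1)(D+2)},\quad \kappa=\frac{\langle B\cdot\hat B\rangle}D .$$

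**Solutions.** The density is $MG$, where $G=G_\varepsilon=1+\varepsilon g_\varepsilon\ge0$. We use the renormalized solutions of DiPerna, Lions and Mischler [DL, Mi], defined as in [JM, Section 2.5]. They belong to $C([0,\infty);L^1(M\,dv\,dx))$ and have the following three properties.

First, the trace $\gamma G$ satisfies Maxwell's condition with $\alpha=\alpha_\varepsilon\in(0,1]$:
$$\gamma G(v)=(1-\alpha)\,\gamma G\big(v-2(v\cdot n)n\big)+\alpha G_w\quad\text{for }v\cdot n<0,\qquad G_w:=\langle\gamma G\rangle_+ .\tag{1}$$

Second, let $\Gamma\in C^1[0,\infty)$ have compactly supported derivative $\dot\Gamma$, and let $Y\in C^1_c(\overline\Omega\times\mathbb R^D)$. Then, after integration between any two times,
$$\varepsilon\frac d{dt}\int_\Omega\langle\Gamma(G)Y\rangle+\int_{\partial\Omega}\langle\Gamma(\gamma G)Y\,v\cdot n\rangle=\int_\Omega\langle\Gamma(G)\,v\cdot\nabla_xY\rangle+\frac1\varepsilon\int_\Omega\langle\!\langle Y\dot\Gamma(G)(G'G_1'-GG_1)\rangle\!\rangle.\tag{2}$$
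By dominated convergence, $Y$ may be multiplied by the indicator of a ball in $v$.

Third, with $\eta(y)=y\log y-y+1$, for every $t\ge0$,
$$\begin{aligned}\int_\Omega\langle\eta(G(t))\rangle&+\frac1{4\varepsilon^2}\int_0^t\!\!\int_\Omega\Big\langle\!\!\Big\langle(G'G_1'-GG_1)\log\frac{G'G_1'}{GG_1}\Big\rangle\!\!\Big\rangle\\&+\frac{\alpha}{\sqrt{2\pi}\,\varepsilon}\int_0^t\!\!\int_{\partial\Omega}\big(\langle\eta(\gamma G)\rangle_+-\eta(G_w)\big)\le\int_\Omega\langle\eta(G(0))\rangle.\end{aligned}\tag{3}$$

For $T<\infty$ write $Q=(0,T)\times\Omega$ and $L^p(w)=L^p(Q\times\mathbb R^D;wM\,dv\,dx\,dt)$. Uniform integrability refers to the measure $M\,dv\,dx\,dt$.

**Theorem.** *Assume (K1)–(K3) and $\alpha_\varepsilon/\varepsilon\to\infty$. Assume that $\int_\Omega\langle G_\varepsilon(0)\rangle=1$, that $\int_\Omega\langle\eta(G_\varepsilon(0))\rangle\le C\varepsilon^2$, and that*
$$\big\langle(1,v,\tfrac{|v|^2}D-1)\,g_\varepsilon(0)\big\rangle\to(\rho^{in},u^{in},\theta^{in})\in L^2(\Omega)$$
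*in distributions. Then every sequence $\varepsilon\to0$ has a subsequence along which the following hold for all $T$.*

**(a)** *For every $1\le p<\infty$, strongly in $L^p(0,T;L^1(\sigma M\,dv\,dx))$,*
$$g_\varepsilon\to g=\theta_\Omega+u\cdot v+\tfrac{|v|^2-D-2}2\,\theta,\qquad\text{where }\ \theta_\Omega(t)=\int_\Omega\theta\,dx .$$
*In particular $\langle vg_\varepsilon\rangle\to u$ and $\langle(\frac{|v|^2}D-1)g_\varepsilon\rangle\to\theta$ in $L^p(0,T;L^1(\Omega))$.*

**(b)** *The pair $(u,\theta)$ lies in $L^2(0,\infty;H_0^1(\Omega))$. It is weakly continuous from $[0,\infty)$ to $L^2(\Omega)$, and norm continuous if $D=2$. With $\Theta=\theta-\frac2{D+2}\theta_\Omega$, it is a weak solution of*
$$\begin{aligned}&\partial_tu+u\cdot\nabla u+\nabla\mathsf p=\nu\Delta u,\quad\operatorname{div}u=0,&&u(0)=\mathbb Pu^{in},\\&\partial_t\Theta+u\cdot\nabla\theta=\tfrac{2\kappa}{D+2}\Delta\theta,&&\Theta(0)=\tfrac D{D+2}\theta^{in}-\tfrac2{D+2}\rho^{in},\end{aligned}$$
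*where $\mathbb P$ is the Leray projection.*

**(c)** *Let $\tilde g_\varepsilon=g_\varepsilon/(1+\varepsilon^2g_\varepsilon^2)$ and*
$$g^{(1)}=\tfrac12A:u\otimes u+B\cdot u\,\theta+\tfrac12\mathsf C\theta^2-\hat A:\nabla u-\hat B\cdot\nabla\theta .$$
*For every $j\ge1$ and every subquadratic $w$,*
$$\varepsilon^{-1}P^\perp\tilde g_\varepsilon\rightharpoonup g^{(1)}\ \text{ in }L^1(\sigma^j),\qquad \varepsilon^{-1}(g_\varepsilon-P\tilde g_\varepsilon)\rightharpoonup g^{(1)}\ \text{ in }L^1(w).$$

**(d)** *The sequence $\varepsilon^{-1}P^\perp g_\varepsilon$ is bounded in $L^1(\sigma)$. It converges weakly there to $g^{(1)}$ if and only if $\sigma(\sqrt{G_\varepsilon}-1)^2/\varepsilon^2$ is uniformly integrable.*

Since $g$ determines $u$, $\theta$ and $g^{(1)}$, the conclusions hold along any subsequence on which $g_\varepsilon$ converges.

### Comparison with the statement in [JM]

Our hypotheses are weaker. The conclusions differ from the arXiv text of [JM, Theorem 3.1] in three places.

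*The mean temperature.* That theorem omits $\theta_\Omega$ and asserts that $\theta$ has mean zero. This is false in general. The data $g_\varepsilon(0)=(|v|^2-D)/2$ satisfy all its hypotheses for small $\varepsilon$, with $(\rho^{in},u^{in},\theta^{in})=(0,0,1)$. Its conclusion then gives a time-continuous $\theta$ of mean zero with $\theta(0)\equiv D/(D+2)$. Deleting the words "mean zero" does not help: the printed form of $g$ has total mass $-\theta_\Omega$, which must vanish by Lemma 6 below.

When $\theta_\Omega\equiv0$, our formulas are exactly those of [JM]. The same nonlocal term was found for compressible fluids by Bella, Feireisl and Oschmann [BFO]. The velocity does have mean zero, being divergence free and in $H^1_0$.

*Continuity in time.* [JM] writes $C([0,\infty);L^2)$, but its argument gives weak continuity. I do not claim norm continuity for $D\ge3$.

*The corrector.* [JM] asserts the convergence in (d) unconditionally, and **I do not prove this**. The argument in [JM, Section 11.1] treats $\tilde g_\varepsilon$, as in (c). It then passes to $g_\varepsilon$ using $g_\varepsilon-\tilde g_\varepsilon\to0$ in $L^1(\sigma)$, whereas that step needs $(g_\varepsilon-\tilde g_\varepsilon)/\varepsilon\to0$. By (d), the missing step is equivalent to the nonlinear compactness hypothesis of [BGL], which to my knowledge remains open. Part (c) proves the expansion of $g_\varepsilon$ itself, about $P\tilde g_\varepsilon$, for every subquadratic weight.

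## 3. Relaxation

Fix $T$ and take $\varepsilon$ small. Constants do not depend on $\varepsilon$, and we mostly omit that index. Put
$$f=\frac2\varepsilon(\sqrt G-1),\qquad r=\frac{P^\perp f}\varepsilon,\qquad q=\frac2{\varepsilon^2}\Big(\sqrt{G'G_1'}-\sqrt{GG_1}\Big),\qquad H=\frac{\langle\eta(G)\rangle}{\varepsilon^2}.$$
We have $\eta(y)\ge(\sqrt y-1)^2$ and $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$. Also, the wall integrand in (3) equals $G_w\langle\eta(\gamma G/G_w)\rangle_+$. Hence $\langle f^2\rangle\le4H$, and
$$\sup_t\int_\Omega H+\int_0^\infty\!\!\!\int_\Omega\langle\!\langle q^2\rangle\!\rangle\le C,\qquad\int_0^\infty\!\!\!\int_{\partial\Omega}\big\langle(\sqrt{\gamma G}-\sqrt{G_w})^2\big\rangle_+\le\frac{C\varepsilon^3}\alpha.\tag{4}$$
In particular $G\to1$ in measure, and
$$m:=1+H+\langle\!\langle q^2\rangle\!\rangle^{1/2}\quad\text{is bounded in }L^2(0,T;L^1(\Omega)).$$
The symmetries of $\mu$ give $\langle\!\langle q\zeta\rangle\!\rangle=0$ for $\zeta\in\mathcal N$.

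Since $\eta(G)\ge G(\log G-1)$, for any $L>0$ we have
$$Lf^2\le4\eta(G)/\varepsilon^2\ \text{ if }G\ge e^{1+L},\qquad\varepsilon|f|\le2e^{(1+L)/2}\ \text{ otherwise}.\tag{5}$$
Let $\ell=20|\log\varepsilon|$ and $\chi=\mathbf 1_{|v|^2\le\ell}$. Gaussian decay gives $\langle(1-\chi)\sigma^j\rangle\le C_j\varepsilon^8$ and $\langle(1-\chi)\sigma e^{\sigma/4}\rangle\le C\varepsilon^4$. Using (5) with $L=\sigma/4$ on $\{|v|^2>\ell\}$, we recover an estimate of [BGL]:
$$\langle\sigma f^2\rangle\le C\ell\,(1+H).\tag{6}$$

Let $^*$ denote the conjugate exponent. From now on $p=1+1/s^*\in(1,2]$. By Hölder's inequality and (K1),
$$\big\langle\sigma^je^{\sigma/(4p^*)}|\phi|\big\rangle\le C_j\|\phi\|_p.\tag{7}$$
By (K2), $\langle\!\langle|\phi\psi_1|\rangle\!\rangle\le C\|\phi\|_1\|\psi\|_{s^*}$, and by symmetry the two norms may be exchanged. Cauchy–Schwarz then gives
$$\langle\!\langle|\phi\psi_1|^p\rangle\!\rangle\le\langle\!\langle\phi^2|\psi_1|^{2/s^*}\rangle\!\rangle^{1/2}\langle\!\langle|\phi|^{2/s^*}\psi_1^2\rangle\!\rangle^{1/2}\le C\|\phi\|_2^p\|\psi\|_2^p.\tag{8}$$

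Jensen's inequality gives $\|a^{-1}I\Xi\|_p\le\|\Xi\|_{L^p(\mu)}$. So, by (F), the operator $J=\mathcal L^{-1}P^\perp I$ is bounded from $L^p(\mu)$ to $L^p(aM\,dv)$, and $J[\phi]=-P^\perp\phi$. Expanding $\sqrt G=1+\varepsilon f/2$ gives $q=[r]+\frac12(f'f_1'-ff_1)$. Therefore
$$r=\tfrac12J(f'f_1'-ff_1)-Jq.\tag{9}$$

**Lemma 1.** *Let $z=\min(f^2,|f|/\varepsilon)$. For every $j$ and almost every $(t,x)$,*
$$\langle\sigma f^2\rangle+\|r\|_p+\|z\|_p\le Cm,\qquad\langle\!\langle\sigma^jf_1^2\rangle\!\rangle\le C_jm .$$

*Proof.* For $\Lambda>0$, multiply $|f|\le|Pf|+\varepsilon|r|$ by $y=\min(|f|,\Lambda/\varepsilon)$. Since $y|Pf|\le\frac12y|f|+\frac12(Pf)^2$, we get
$$\min(f^2,\Lambda|f|/\varepsilon)\le(Pf)^2+2\Lambda|r|.\tag{10}$$
Apply (5) with $L=\sigma/(2p^*)$. In its second case use (10) with $\Lambda=2e^{(1+L)/2}$, and then (7). This yields
$$\langle\sigma f^2\rangle\le CH+C\|r\|_p .$$
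By (8), (9) and (K1), for every $\delta>0$,
$$\|r\|_p\le Cm+C\langle af^2\rangle\le C_\delta m+\delta\langle\sigma f^2\rangle.$$
The last term is finite by (6), so it can be absorbed. This bounds $\langle\sigma f^2\rangle$ and $\|r\|_p$. The bound on $z$ follows from (10) with $\Lambda=1$. Finally, $\langle\!\langle\sigma^jf_1^2\rangle\!\rangle\le C\|\sigma^j\|_{s^*}\langle af^2\rangle$. ∎

## 4. The moment equation

Suppose $\Gamma$ is bounded and $\Gamma(y)=y-1+O(|y-1|^3)$ near 1. Then
$$\frac{\Gamma(G)}\varepsilon=f+\varepsilon f^2k_\Gamma(G),\qquad k_\Gamma(y)=\frac{\Gamma(y)-2(\sqrt y-1)}{4(\sqrt y-1)^2}.\tag{11}$$
Here $k_\Gamma(y)\to\frac14=:k_\Gamma(1)$ as $y\to1$, and $|k_\Gamma(y)|\le C/(1+\sqrt y)$. Thus $f^2|k_\Gamma(G)|\le Cz$. Note also that $g_\varepsilon=f+\varepsilon f^2/4$.

For $K\ge2$ choose a smooth $\beta$ that equals $y-1$ on $[0,K]$ and is constant on $[2K,\infty)$. Constants may depend on $K$. We take $K=2$ except in the proof of Lemma 5. Define
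$$h=\frac{\chi\beta(G)}\varepsilon,\qquad Ph=e\cdot U_\varepsilon,\qquad e=\big(1,v,\tfrac{|v|^2-D}2\big),\qquad U_\varepsilon=(\rho_\varepsilon,u_\varepsilon,\theta_\varepsilon).$$
Since $|h|\le C\min(|f|,1/\varepsilon)$, the sequence $U_\varepsilon$ is bounded in $L^\infty(0,\infty;L^2)$. By (11), Lemma 1 and (6),
$$h^2\le Cz,\qquad\|h-f\|_p+\|P^\perp h\|_p\le C\varepsilon m,\qquad\sup_t\int_\Omega\langle\sigma|g_\varepsilon-h|\rangle\le C\varepsilon\ell.\tag{12}$$

By (2), the equations
$$(\varepsilon\partial_t+v\cdot\nabla_x)h=I\tilde q,\qquad(\varepsilon\partial_t+v\cdot\nabla_x)h^2=2hI\tilde q$$
hold together with their Green formulas, where
$$\tilde q=\chi\dot\beta(G)\frac{G'G_1'-GG_1}{\varepsilon^2}=\chi\dot\beta(G)\Big(q\sqrt{GG_1}+\frac{\varepsilon^2q^2}4\Big).\tag{13}$$
We claim that, for every $j$,
$$\sigma^j(\tilde q-q)\to0\ \text{ and }\ h\tilde q\ \text{ is bounded in }L^1(d\mu\,dx\,dt).\tag{14}$$
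Indeed, $\chi\dot\beta(G)\sqrt G$ is bounded and tends to 1 in measure, and $\sqrt{G_1}=1+\varepsilon f_1/2$. So the first claim follows from Cauchy–Schwarz, Lemma 1 and $\varepsilon^2\ell^j\to0$. The second follows from $|h\tilde q|\le C|q|(|f|+|f_1|)+Cq^2$.

At the wall put $c_\varepsilon(t,x)=\beta(G_w)/\varepsilon$. The map $y\mapsto\beta(y^2)$ is Lipschitz. By (1), each incoming value of $\gamma G$ lies between $G_w$ and the reflected outgoing value. Hence (4) gives
$$\int_0^T\!\!\int_{\partial\Omega}\big\langle|\gamma h-c_\varepsilon|^2\,|v\cdot n|\big\rangle\le C\Big(\frac\varepsilon\alpha+\varepsilon^6\Big)\to0.\tag{15}$$

Call $Y(x,v)$ *admissible* if it is a polynomial in $v$ with complex coefficients in $W^{1,D+1}(\Omega)\subset C(\overline\Omega)$, and $\langle Y\,v\cdot n\rangle=0$ on $\partial\Omega$.

**Lemma 2.** *For admissible $Y$,*
$$\varepsilon\frac d{dt}\int_\Omega\langle hY\rangle=\int_\Omega\langle Ph\;v\cdot\nabla_xY\rangle+\int_\Omega\langle\!\langle qY\rangle\!\rangle+o(1)\quad\text{in }L^1(0,T).$$

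*Proof.* The Green formula for $h$ extends to $Y$ by density. In its boundary term, admissibility lets us replace $\gamma h$ by $\gamma h-c_\varepsilon$, so that term tends to zero by (15). By (14), we may replace $\tilde q$ by $q$. The polynomial moments of $P^\perp h$ are bounded in $L^2(Q)$ and tend to zero in $L^1(Q)$, by (12) and (7). They therefore tend to zero in $L^{(D+1)/D}(Q)$, and we may replace $h$ by $Ph$ in the flux. ∎

## 5. Damping of the acoustic waves

**Lemma 3.** *Let $\lambda\in\mathbb R$, and let $h_*=e\cdot(\rho,u,\theta)$ have coefficients in $L^2(\Omega)$. Let $q_*\in L^2(d\mu\,dx)$ satisfy $\langle\!\langle q_*\zeta\rangle\!\rangle=0$ for $\zeta\in\mathcal N$. Suppose that for all admissible $Z$,*
$$i\lambda\int_\Omega\langle h_*Z\rangle=\int_\Omega\langle h_*\,v\cdot\nabla_xZ\rangle+\int_\Omega\langle\!\langle q_*Z\rangle\!\rangle.\tag{16}$$
*Then $u,\theta\in H_0^1(\Omega)$, with norms at most $C\|q_*\|_{L^2}$, and*
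$$i\lambda\rho+\operatorname{div}u=0,\qquad i\lambda u+\nabla(\rho+\theta)=0,\qquad i\lambda\theta+\tfrac2D\operatorname{div}u=0\quad\text{in }\Omega.\tag{17}$$
*If $\lambda\ne0$, then $h_*=0$.*

*Proof.* Taking $Z=\varphi(x)\zeta(v)$ with $\varphi\in C_c^\infty(\Omega)$ and $\zeta\in\mathcal N$ gives (17).

Since $A$ and $B$ are orthogonal to $\mathcal N$, the functions $\varphi A_{jk}$ and $\varphi B_j$ are admissible for *every* $\varphi\in C_c^\infty(\mathbb R^D)$. Moreover,
$$\langle h_*v_lB_j\rangle=\tfrac{D+2}2\theta\,\delta_{jl},\qquad\langle h_*v_lA_{jk}\rangle=u_j\delta_{kl}+u_k\delta_{jl}-\tfrac2Du_l\delta_{jk}.$$
Extend all functions by zero outside $\Omega$. Then (16) says that, in distributions on all of $\mathbb R^D$,
$$\tfrac{D+2}2\nabla\theta=\langle\!\langle q_*B\rangle\!\rangle,\qquad\nabla u+\nabla u^{\mathsf T}-\tfrac2D(\operatorname{div}u)\mathrm{Id}=\langle\!\langle q_*A\rangle\!\rangle.$$
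The Fourier transform of the second left side has squared norm
$$2|\xi|^2|\hat u|^2+(2-\tfrac4D)|\xi\cdot\hat u|^2\ge2|\xi|^2|\hat u|^2.$$
So the extensions of $u$ and $\theta$ lie in $H^1(\mathbb R^D)$. This proves $u,\theta\in H^1_0(\Omega)$ and the bound.

If $\lambda\ne0$, then (17) gives $\rho=\frac D2\theta\in H_0^1$. Thus (17) holds on $\mathbb R^D$, and $-\frac{D+2}D\Delta\theta=\lambda^2\theta$ there. The $L^2$ function $\hat\theta$ is supported on a sphere, so $\theta=0$. Then $\rho=0$ and $u=0$. ∎

**Proposition 4.** *For every nonconstant real Neumann eigenfunction $\Psi$ of the Laplacian on $\Omega$,*
$$\int_\Omega(\rho_\varepsilon+\theta_\varepsilon)\Psi\to0\quad\text{and}\quad\int_\Omega u_\varepsilon\cdot\nabla\Psi\to0\qquad\text{in }L^2(0,T).$$

*Proof.* Write $-\Delta\Psi=\frac D{D+2}\lambda^2\Psi$ with $\lambda>0$. Elliptic regularity gives $\Psi\in W^{2,D+1}(\Omega)$ [Gr, Chapter 2]. Since $\partial_n\Psi=0$, the function
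$$Y=|v|^2\Psi+\frac{D+2}{i\lambda}\,v\cdot\nabla\Psi$$
is admissible. It takes values in $\mathcal N$. From $P(|v|^2v)=(D+2)v$ and $P(v\otimes v)=\frac{|v|^2}D\mathrm{Id}$ we get $P(v\cdot\nabla_xY)=i\lambda Y$. The amplitude
$$X(t)=\int_\Omega\langle hY\rangle=D\int_\Omega(\rho_\varepsilon+\theta_\varepsilon)\Psi+\frac{D+2}{i\lambda}\int_\Omega u_\varepsilon\cdot\nabla\Psi$$
is uniformly bounded. By Lemma 2, $\varepsilon\dot X=i\lambda X+o(1)$ in $L^1(0,T)$.

From any subsequence, extract one along which the following weak $L^2$ limits exist:
$$h_*=\lim\int_0^T\overline X\,h\,dt,\qquad q_*=\lim\int_0^T\overline X\,q\,dt.$$
By (12), $h_*=Ph_*$. For admissible $Z$, Lemma 2 and the product rule give
$$\varepsilon\frac d{dt}\Big(\overline X\int_\Omega\langle hZ\rangle\Big)=\overline X\int_\Omega\Big(-i\lambda\langle hZ\rangle+\langle Ph\;v\cdot\nabla_xZ\rangle+\langle\!\langle qZ\rangle\!\rangle\Big)+o(1)$$
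in $L^1(0,T)$. The integral of the left side over $(0,T)$ is $O(\varepsilon)$. Thus $(h_*,q_*)$ satisfies (16), and $h_*=0$ by Lemma 3. Consequently
$$\int_0^T|X|^2dt=\int_\Omega\Big\langle Y\int_0^T\overline X\,h\,dt\Big\rangle\longrightarrow\int_\Omega\langle Yh_*\rangle=0.$$
Take the real and imaginary parts of $X$. ∎

## 6. Uniform integrability and conservation laws

We first bound the trace. Extend $n$ to a $C^1$ field on $\overline\Omega$, and test the equation for $h^2$ with $(v\cdot n)\mathbf 1_{|v|\le1}$. By (14),
$$\int_0^T\!\!\int_{\partial\Omega}\big\langle(\gamma h)^2(v\cdot n)^2\mathbf 1_{|v|\le1}\big\rangle\le C.$$
With (15), this bounds $c_\varepsilon$ in $L^2((0,T)\times\partial\Omega)$. Using (15) again, we get $\int_0^T\!\int_{\partial\Omega}\langle(\gamma h)^2|v\cdot n|\rangle\le C$.

Let $\phi$ be $h$ or $h^2$, extended by zero for $(t,x)\notin Q$. By the Green formula, $M(\varepsilon\partial_t+v\cdot\nabla_x)\phi$ is a measure on $\mathbb R^{1+2D}$. It consists of the collision term, the wall term, and two terms at $t=0$ and $t=T$. All four have bounded mass. Integrating along straight lines, after mollifying in $(t,x)$, we obtain
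$$\iint\big\langle|\phi(t+\varepsilon\tau,x+\tau v,v)-\phi(t,x,v)|\big\rangle\,dx\,dt\le C\tau\qquad(\tau>0).\tag{18}$$

**Lemma 5.** *For every subquadratic $w$, the sequence $wf^2$ is uniformly integrable.*

*Proof.* By Lemma 1, the integral of $wf^2$ over $\{|v|>R\}$ is uniformly small for large $R$. By (5), its integral over $\{|v|\le R,\ G>K\}$ is then uniformly small for large $K$. On the remaining set, $|f|\le2|h|$ for small $\varepsilon$. So it suffices to treat $\phi=h^2\mathbf 1_{|v|\le R}$ with $R$ and $K$ fixed.

By (12) and Lemma 1, $\langle\phi^p\rangle\le Cm^p$. For $\Lambda>0$ we have
$$\phi\le\Lambda m+(\Lambda m)^{1-p}\phi^p,$$
and the last term has integral at most $C\Lambda^{1-p}$. Extend $m$ by zero outside $Q$. A change of variables gives
$$\int m(t+\varepsilon\tau,x+\tau v)M\,dv\le\tau^{-D}\|m(t+\varepsilon\tau)\|_{L^1(\Omega)},$$
and the last norm is bounded in $L^2(dt)$. By (18), for every measurable $E\subset Q$,
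$$\int_E\langle\phi\rangle\le C\big(\tau+\Lambda^{1-p}+\Lambda\tau^{-D}|E|^{1/2}\big).$$
Take $E=\{m>N\}$, which has measure at most $C/N$. Choosing $\tau$ small, then $\Lambda$ large, then $N$ large makes $\phi\mathbf 1_{m>N}$ uniformly small in $L^1(1)$. The remainder $\phi\mathbf 1_{m\le N}$ is bounded in $L^p(1)$. ∎

**Lemma 6.** *For $\zeta\in\mathcal N$, we have $\varepsilon^{-1}\langle\!\langle\zeta\tilde q\rangle\!\rangle\to0$ in $L^1(Q)$. Moreover, $\int_\Omega\rho_\varepsilon\to0$ uniformly on $[0,T]$.*

*Proof.* Let $\mathcal G$ be the set of collisions where $G,G_1,G',G_1'\le2$ and $|v|^2+|v_1|^2\le\ell$. It is invariant under the symmetries of $\mu$, and $\chi\dot\beta(G)=1$ on it. Hence $\langle\!\langle\zeta\tilde q\mathbf 1_{\mathcal G}\rangle\!\rangle=0$. Put $W=\varepsilon^{-2}G_1\mathbf 1_{\mathcal G^c}$. By (13),
$$\varepsilon^{-1}|\langle\!\langle\zeta\tilde q\rangle\!\rangle|\le C\langle\!\langle q^2\rangle\!\rangle^{1/2}\langle\!\langle\sigma^2W\rangle\!\rangle^{1/2}+C\varepsilon\ell\langle\!\langle q^2\rangle\!\rangle.$$
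It remains to show that $\int_Q\langle\!\langle\sigma^2W\rangle\!\rangle\to0$.

Let $y=f^2\mathbf 1_{G>2}$ and $\tilde z=z\mathbf 1_{G>2}\le y$. Separating the cases $G_1>2$ and $G_1\le2$ gives
$$W\le C(y_1+\tilde z+\tilde z'+\tilde z_1')+2\varepsilon^{-2}\mathbf 1_{|v|^2+|v_1|^2>\ell}.$$
The last term is at most $2\varepsilon^2e^{(|v|^2+|v_1|^2)/5}$. Its $\mu$-integral against any power of $\sigma$ is $O(\varepsilon^2)$, by Cauchy–Schwarz. Lemma 1 and Hölder's inequality now give
$$\langle\!\langle\sigma^4W\rangle\!\rangle\le Cm,\qquad\langle\!\langle W\rangle\!\rangle\le C\langle ay\rangle+C\varepsilon^2.$$
Since $G\to1$ in measure, Lemma 5 gives $\int_Q\langle ay\rangle\to0$. Cauchy–Schwarz completes the first claim.

For the second, $\int_\Omega\rho_\varepsilon(0)\to0$ by (12). Test the equation for $h$ with $Y=1$. By the first claim, it suffices to show that $\varepsilon^{-2}\langle\beta(\gamma G)\,v\cdot n\rangle\to0$ in $L^1((0,T)\times\partial\Omega)$; removing $\chi$ costs $O(\varepsilon^6)$. Write $Z=\gamma G$. By (1), the mean value theorem and $\langle Z-G_w\rangle_+=0$,
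$$\sqrt{2\pi}\,\langle\beta(Z)\,v\cdot n\rangle=\alpha\big\langle(\dot\beta(Z^\sharp)-\dot\beta(G_w))(Z-G_w)\big\rangle_+,$$
with $Z^\sharp$ between $Z$ and $G_w$. Since $\dot\beta$ is Lipschitz and vanishes on $[4,\infty)$,
$$|\dot\beta(Z^\sharp)-\dot\beta(G_w)|\le C\,\frac{|Z-G_w|}{Z+G_w}.$$
(Consider the cases where both values are at most 8, where both are at least 4, and where neither holds.) The product is therefore at most $C(\sqrt Z-\sqrt{G_w})^2$ in absolute value. By (4), the required $L^1$ norm is $O(\varepsilon)$. ∎

## 7. Proof of the theorem

Extract a subsequence such that $U_\varepsilon\to U=(\rho,u,\theta)$ weakly-$*$ in $L^\infty(0,\infty;L^2)$ and $q\rightharpoonup q_0$ in $L^2(d\mu\,dx\,dt)$. Put $g=e\cdot U$.

**Step 1: constraints and boundary values.** Pass to the limit in Lemma 2, in distributions in $t$, for a countable dense set of admissible functions. For almost every $t$, the pair $(g(t),q_0(t))$ satisfies (16) with $\lambda=0$. Lemma 3 gives
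$$u,\theta\in L^2(0,\infty;H_0^1),\qquad\operatorname{div}u=0,\qquad\nabla(\rho+\theta)=0.$$
By Lemma 6, $\int_\Omega\rho=0$. So $\rho=\theta_\Omega-\theta$, and $g$ has the form stated in (a). A function in $L^2(a^{-1}M\,dv)$ is determined by its polynomial moments, so (16) also gives
$$Iq_0=v\cdot\nabla_xg=A:\nabla u+B\cdot\nabla\theta.\tag{19}$$

**Step 2: the slow variables.** Let
$$\Theta_\varepsilon=\big\langle(\tfrac{|v|^2}{D+2}-1)h\big\rangle=\tfrac D{D+2}\theta_\varepsilon-\tfrac2{D+2}\rho_\varepsilon.$$
Its weak limit is $\Theta$. By (12), $U_\varepsilon(0)\rightharpoonup(\rho^{in},u^{in},\theta^{in})$ in $L^2$. Take $\psi\in C_c^\infty(\Omega)$ and a divergence-free $\varphi\in C_c^\infty(\Omega)^D$. Test the equation for $h$ with $v\cdot\varphi$ and with $(\frac{|v|^2}{D+2}-1)\psi$. By Lemma 6, uniformly on $[0,T]$,
$$\begin{aligned}\int_\Omega(u_\varepsilon(t)-u_\varepsilon(0))\cdot\varphi&=\int_0^t\!\!\int_\Omega\frac{\langle Ah\rangle}\varepsilon:\nabla\varphi+o(1),\\\int_\Omega(\Theta_\varepsilon(t)-\Theta_\varepsilon(0))\,\psi&=\frac2{D+2}\int_0^t\!\!\int_\Omega\frac{\langle Bh\rangle}\varepsilon\cdot\nabla\psi+o(1).\end{aligned}\tag{20}$$
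By (12), both fluxes are bounded by $Cm$, hence in $L^2(0,T;L^1)$. By Arzelà–Ascoli, $\int u_\varepsilon\cdot\varphi$ and $\int\Theta_\varepsilon\psi$ converge uniformly on $[0,T]$. Thus $u$, $\Theta$ and $\theta=\Theta+\frac2D\int_\Omega\Theta$ are weakly continuous in $L^2$, and the initial conditions in (b) hold.

**Step 3: strong convergence.** The fields $\Phi\in L^2(\Omega)^{D+2}$ for which $\int_\Omega(U_\varepsilon-U)\cdot\Phi\to0$ in $L^2(0,T)$ form a closed subspace. It contains:

* $(0,\varphi,0)$ and $(-2\psi,0,D\psi)$, by Step 2;
* $(0,\nabla\Psi,0)$ and $(\Psi,0,\Psi)$, by Proposition 4;
* $(1,0,0)$, by Lemma 6.

It therefore contains $(-2,0,D)$, and hence $(1,0,1)$. By the Helmholtz decomposition and completeness of the Neumann eigenfunctions, it is the whole space. Finite-rank approximation then gives $\mathcal KU_\varepsilon\to\mathcal KU$ in $L^2(Q)$ for every compact operator $\mathcal K$ on $L^2(\Omega)^{D+2}$.

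Let $e^\dagger=\langle e\otimes e\,\mathbf 1_{|v|\le1}\rangle^{-1}e\,\mathbf 1_{|v|\le1}$. This function is bounded, and $\langle e^\dagger Ph\rangle=U_\varepsilon$. For $V$ extended by zero outside $\Omega$, define
$$\mathcal K_\tau V(x)=\int e^\dagger(v)\,\big(e(v)\cdot V(x+\tau v)\big)M\,dv.$$
This operator has a bounded kernel, so it is compact on $L^2(\Omega)^{D+2}$. In (18) replace $h$ by $Ph$, at a cost $O(\varepsilon)$ by (12). Averaging against $e^\dagger$ gives
$$\big\|U_\varepsilon-(\mathcal K_\tau U_\varepsilon)(\cdot+\varepsilon\tau)\big\|_{L^1(Q)}\le C(\tau+\varepsilon).$$
For fixed $\tau$, the second term converges in $L^2(Q)$. Since $\tau$ is arbitrary, $U_\varepsilon$ is Cauchy in $L^1(Q)$.

By (12), both $h$ and $f$ now converge to $g$ in measure. Lemma 5, the bound $|h|\le C|f|$ and Vitali's theorem give
$$f\to g\ \text{ and }\ h\to g\quad\text{in }L^2(w)\text{ for every subquadratic }w.\tag{21}$$
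Since $h$ is bounded in $L^\infty(0,T;L^2(M\,dv\,dx))$, it converges with every finite exponent in time. Also $L^2(M\,dv\,dx)\subset L^1(\sigma M\,dv\,dx)$. With the last bound in (12), this proves **(a)**.

**Step 4: the corrector.** By (21) with $w=a$, and (8),
$$f'f_1'-ff_1\to g'g_1'-gg_1\quad\text{in }L^1(Q;L^p(\mu)).$$
Squaring $g'+g_1'=g+g_1$ shows that the limit is $-\frac12[g^2]$. Hence (9), (19) and (7) give, for every $j\ge1$,
$$r\rightharpoonup\tfrac14P^\perp(g^2)-\hat A:\nabla u-\hat B\cdot\nabla\theta\quad\text{in }L^1(\sigma^j).\tag{22}$$

Let $\Gamma$ be as in (11). By (21), $f^2k_\Gamma(G)\to g^2/4$ in $L^1(1)$. This sequence is bounded by $Cz$, so it is bounded in every $L^1(\sigma^j)$. By interpolation it converges in each of these spaces. Since
$$P^\perp(g^2)=A:u\otimes u+2B\cdot u\,\theta+\mathsf C\theta^2,$$
(11) and (22) give
$$\varepsilon^{-2}P^\perp\Gamma(G)\rightharpoonup g^{(1)}\quad\text{in }L^1(\sigma^j).\tag{23}$$
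The choice $\Gamma(y)=(y-1)/(1+(y-1)^2)$ gives the first assertion of **(c)**. The second follows because, by (21),
$$(g_\varepsilon-\tilde g_\varepsilon)/\varepsilon=f^2\big(\tfrac14-k_\Gamma(G)\big)\to0\quad\text{in }L^1(w).$$

**Step 5: the limit equations.** Take $\Gamma=\beta$ in (23); the cutoff $\chi$ contributes $O(\varepsilon^6)$. Rotational invariance gives
$$\langle A_{ij}\hat A_{kl}\rangle=\nu\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac2D\delta_{ij}\delta_{kl}\big),\qquad\langle B_i\hat B_j\rangle=\kappa\delta_{ij}.$$
Therefore, weakly in $L^1(Q)$,
$$\frac{\langle Ah\rangle}\varepsilon\rightharpoonup u\otimes u-\tfrac{|u|^2}D\mathrm{Id}-\nu(\nabla u+\nabla u^{\mathsf T}),\qquad\frac{\langle Bh\rangle}\varepsilon\rightharpoonup\tfrac{D+2}2u\theta-\kappa\nabla\theta.$$
Passing to the limit in (20) gives the equations in **(b)**.

If $D=2$, Ladyzhenskaya's inequality puts $u\otimes u$ and $u\theta$ in $L^2(Q)$. Norm continuity then follows from the Lions–Magenes lemma. For $\theta$, apply it with the equivalent inner product $\int_\Omega\theta\psi-\frac2{D+2}\int_\Omega\theta\int_\Omega\psi$.

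**Step 6: proof of (d).** We have $\varepsilon^{-1}P^\perp g_\varepsilon=r+\frac14P^\perp(f^2)$, which is bounded in $L^1(\sigma)$ by Lemma 1. If $\sigma f^2$ is uniformly integrable, then $f^2\to g^2$ in $L^1(\sigma)$, and (22) gives the convergence.

Conversely, suppose the sequence converges weakly. By (22) and the Dunford–Pettis theorem, the integral of $\sigma|P^\perp(f^2)|$ over $\{|v|>R\}$ is uniformly small for large $R$. The same holds for $\sigma|P(f^2)|$, since the coefficients of $P(f^2)$ are bounded in $L^1(Q)$. It therefore holds for $\sigma f^2$. Lemma 5 covers the region $\{|v|\le R\}$, so $\sigma f^2$ is uniformly integrable. ∎
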